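\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\sA}{\mathscr{A}}
\newcommand{\sK}{\mathscr{K}}
\newcommand{\inn}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\iom}{\iota_\omega}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[The local global principle by completing a square]
{The local global principle for regular operators by completing a square}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An unbounded operator in a Hilbert $C^*$--module has a good spectral theory
when it is regular. By the Local--Global Principle of Pierrot and of Kaad and
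Lesch, regularity can be tested in the Hilbert spaces obtained from the states,
and even from the pure states, of the coefficient algebra.

We give a short proof of the principle in its strong, pure state form.
Completing a square shows that the algebra-valued squared distances from a point
to the elements of a submodule are directed downwards, up to an arbitrarily small
error. The Krein--Milman Theorem then yields a pure state which preserves the
distance from the point to the submodule.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $E$ be a Hilbert $C^*$--module over a $C^*$--algebra $\sA$. A closed
submodule of $E$ need not have an orthogonal complement with which it spans $E$,
and this affects in particular the graph of an unbounded operator. For this
reason the operators used in $KK$--theory \cite{BaJu} and for quantum groups
\cite{Wor} are required to be \emph{regular}: $T$ is closed, $T$ and $T^*$ are
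densely defined, and $I+T^*T$ has dense range.

The last requirement can be turned into a question about Hilbert spaces. A state
$\om$ on $\sA$ gives a Hilbert space $E^\om$, a map $\iom:E\to E^\om$ with
$\|\iom(x)\|^2=\om(\inn{x,x})$, and a closed operator $T^\om$ in $E^\om$, the
\emph{localization} of $T$. Here is the answer in the symmetric case; the
complete statement is Theorem \ref{t:locglob}.

\begin{theorem}[Local--Global Principle]\label{i:locglob}
Let $T$ be a closed symmetric operator defined on a dense submodule of $E$.
Then $T$ is selfadjoint and regular if and only if $T^\om$ is selfadjoint for
all states $\om$, if and only if $T^\om$ is selfadjoint for all pure states $\om$.
\end{theorem}

\textsc{Kaad} and \textsc{Lesch} \cite[Theorem 4.2]{KaLe} proved this for states
and conjectured it for pure states. As they explain in \cite{KaLe2}, the pure
state version had been obtained earlier by \textsc{Pierrot}
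\cite[Th\'eor\`eme 1.18]{Pie}. In both approaches the main task is to separate a
point from a closed submodule $L$ in some localization.

In \cite{KaLe} this is done with a convexity estimate, the Hahn--Banach Theorem
and the Jordan decomposition of functionals. That argument applies to all closed
convex sets, for which pure states are insufficient \cite[Sec.~3.3]{KaLe}.
Pierrot's argument, as presented in \cite{KaLe2}, does produce a pure state.
It replaces $L$ by the right ideal $\sK(E,L)$ of the algebra $\sK(E)$ of compact
operators and invokes the theorem that closed one-sided ideals are determined by
pure states \cite[Theorem 2.9.5]{Dix}. The resulting irreducible representation
of $\sK(E)$ is then carried back to $\sA$ by Rieffel induction. The theorem on
ideals is the case $E=\sA$ of the separation problem, so the analytic work is
located in its proof.

We solve the separation problem directly, for all $E$ at once, and obtain the
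optimal constant.

\begin{theorem}\label{i:sep}
If $L\subset E$ is a closed submodule and $x_0\in E\setminus L$, then
$\dist(\iom(x_0),\iom(L))=\dist(x_0,L)$ for some pure state $\om$ on $\sA$.
\end{theorem}

The idea is as follows. The coset $x_0+L$ need not contain a vector $z$ for
which $\inn{z,z}$ is least in the order of $\sA$. However, on the ``line''
$u+(v-u)\sA$ through two of its points there is a vector which is at least as
short as both, up to $\eps$ (Lemma \ref{l:square}). This one fact shows that the
functionals which preserve the distance form a set which is nonempty and is a face
of the quasi-state space. Any extreme point of this set will do. We use no ideal
theory, no compact operators and no Morita equivalence, and we quote nothing from
the theory of regular operators.

The individual devices are classical. The square which we complete is that of
regularized least squares. Close relatives are the minimum property of the
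parallel sum of matrices \cite{AnDu} and the usual construction of approximate
units \cite[Sec.~1.7]{Dix}. The compactness and face arguments follow the pattern
of Dini's Theorem and of Bauer's maximum principle; the textbook proof of the
theorem on ideals also finds its pure state in a face. The passage from operators
to submodules is a form of the graph criterion of \textsc{Woronowicz} \cite{Wor},
cf.\ \cite[Theorem 9.3 and Prop.~9.5]{Lan}. Testing an orthogonal decomposition
in the localizations goes back to \cite[Corollaire 1.17]{Pie}, see also
\cite[Sec.~1]{MeRe}. What is new, as far as we know, is the proof of the
separation theorem by means of Lemma \ref{l:square}.

The paper is arranged as follows. Section \ref{s:ROL} fixes the notation and
expresses regularity as the equality of two modules. Section \ref{s:sep} contains
the proof of Theorem \ref{i:sep}, and in Section \ref{s:LGP} we deduce the
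Local--Global Principle.

\section{Regular operators, graphs and localizations}\label{s:ROL}

\subsection{Notation and standard facts}\label{ss:NC}
The $C^*$--algebra $\sA$ and the Hilbert $\sA$--module $E$ are arbitrary. We
regard $E$ also as a module over the unitization $\sA^+$, and we identify scalars
with multiples of the unit. Inner products are linear in the second variable.
We abbreviate $|x|^2:=\inn{x,x}\in\sA$.

Let $Q$ be the set of positive linear functionals on $\sA$ of norm at most $1$.
We need three elementary facts about it.
\begin{enumerate}
\item[(Q1)] $Q$ is convex and weak$^*$ compact, and its nonzero extreme points
are the pure states \cite[Theorem 5.1.8]{Mur}.
\item[(Q2)] For every positive $a\in\sA$ there is an $\om\in Q$ with
$\om(a)=\|a\|$ \cite[Theorem 3.3.6]{Mur}.
\item[(Q3)] If $a,b\in\sA$ are selfadjoint, $\eps>0$ and $a\le b+\eps$ in
$\sA^+$, then $\om(a)\le\om(b)+\eps$ for all $\om\in Q$. Indeed, the positive
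part of $a-b$ has norm at most $\eps$.
\end{enumerate}
The Krein--Milman Theorem will be used in the form that a nonempty weak$^*$
compact convex set has an extreme point.

\subsection{Regular operators and their graphs}\label{ss:graphs}
All operators are defined on submodules. An operator $T$ in $E$ is
\emph{semiregular} if $T$ and $T^*$ are densely defined. It is \emph{regular} if,
moreover, it is closed and $I+T^*T$ has dense range.

To treat symmetric and general operators together, we call $(T,S)$ a
\emph{dual pair} if $T$ and $S$ are closed, densely defined, and
\[
  \inn{Tx,y}=\inn{x,Sy},\qquad x\in\dom(T),\ y\in\dom(S).
\]
This identity forces $T$ and $S$ to be $\sA$--linear and semiregular. The two
examples of interest are $(T,T^*)$ for closed semiregular $T$, and $(T,T)$ for
closed densely defined symmetric $T$. Put
\[
  \Gamma(T):=\{(x,Tx)\mid x\in\dom(T)\},\qquad
  \Gamma'(S):=\{(-Sy,y)\mid y\in\dom(S)\}.
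\]
These are closed submodules of $E\oplus E$, and by the definition of the adjoint
$\Gamma(T)^\perp=\Gamma'(T^*)\supset\Gamma'(S)$. Orthogonal vectors $p,q$ satisfy
$\|p\|,\|q\|\le\|p+q\|$, so the submodule
\[
  L(T,S):=\Gamma(T)+\Gamma'(S)
        =\{(x-Sy,\,Tx+y)\mid x\in\dom(T),\ y\in\dom(S)\}
\]
is closed as well.

\begin{lemma}[Graph criterion]\label{l:graph}
For a dual pair we have $L(T,S)=E\oplus E$ if and only if $S=T^*$ and $T$ is
regular. In a Hilbert space the condition $S=T^*$ alone is sufficient.
\end{lemma}

\begin{proof}
Write $L=L(T,S)$. The second component of $(x-Sy,Tx+y)$ vanishes exactly when
$y=-Tx$. Hence
\begin{equation}\label{eq:range}
  (e,0)\in L\quad\Longleftrightarrow\quad e\in\operatorname{ran}(I+ST).
\end{equation}
If $L=E\oplus E$ then $\Gamma'(S)=\Gamma(T)^\perp$, that is $S=T^*$, and $I+T^*T$
is surjective by \eqref{eq:range}.

Conversely, let $S=T^*$ and let $T$ be regular. As $L$ is closed,
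\eqref{eq:range} gives $E\oplus0\subset L$. Then $(0,y)=(-Sy,y)+(Sy,0)\in L$ for
all $y$ in the dense set $\dom(S)$, and so $0\oplus E\subset L$, too. The last
assertion is the Projection Theorem applied to $\Gamma(T)$.
\end{proof}

Since $|x|^2\le\inn{x,(I+T^*T)x}$, the proof also shows that in the definition
of regularity ``has dense range'' may be replaced by ``has a bounded inverse''.

\subsection{Localizations}\label{ss:loc}
Let $\pi$ be a representation of $\sA$ on a Hilbert space $H_\pi$. The interior
tensor product $E^\pi:=E\,\widehat\otimes_\sA H_\pi$ \cite[Chap.~4]{Lan} is the
Hilbert space generated by the vectors $x\otimes h$, $x\in E$, $h\in H_\pi$, with
\[
  \inn{x\otimes h,y\otimes k}=\inn{h,\pi(\inn{x,y})k}.
\]
We identify $(E\oplus E)^\pi$ with $E^\pi\oplus E^\pi$. For a submodule
$L\subset E$ let $L^\pi\subset E^\pi$ be the closed span of the $x\otimes h$ with
$x\in L$.

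For semiregular $T$ the localization $T^\pi$ is the closure of the linear map
$x\otimes h\mapsto Tx\otimes h$, $x\in\dom(T)$. This map is well defined and
closable, because
\[
  \inn{Tx\otimes h,y\otimes k}=\inn{x\otimes h,T^*y\otimes k},
  \qquad y\in\dom(T^*),
\]
and these $y\otimes k$ span a dense subspace. By the same identity a dual pair
$(T,S)$ localizes to a dual pair $(T^\pi,S^\pi)$. By construction
$\Gamma(T^\pi)=\Gamma(T)^\pi$ and $\Gamma'(S^\pi)=\Gamma'(S)^\pi$. Thus
$L(T^\pi,S^\pi)$ is a dense subspace of $L(T,S)^\pi$. It is also closed, whence
\begin{equation}\label{eq:locL}
  L(T^\pi,S^\pi)=L(T,S)^\pi.
\end{equation}

If $(\pi,H_\pi,\xi)$ is the GNS representation of a state $\om$, we write
$E^\om,L^\om,T^\om$ for $E^\pi,L^\pi,T^\pi$ and put $\iom(x):=x\otimes\xi$. Then
$\|\iom(x)\|^2=\om(|x|^2)$. Since $x\otimes\pi(a)\xi=\iom(xa)$, the space $L^\om$
is the closure of $\iom(L)$. Applied to $E$ and to $\Gamma(T)$, this says that
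$\iom$ has dense range and that $T^\om$ is the closure of
$\iom(x)\mapsto\iom(Tx)$. So our definitions agree with those of \cite{KaLe}.

\section{A separation theorem for pure states}\label{s:sep}

The maps $\iom$ are contractions, so Theorem \ref{i:sep} amounts to the following
statement.

\begin{theorem}\label{t:sep}
Let $L\subset E$ be a closed submodule and let $x_0\in E\setminus L$. There is a
pure state $\om$ on $\sA$ such that
\[
  \om(|x_0-y|^2)\ge\dist(x_0,L)^2\qquad\text{for all }y\in L.
\]
In particular $\iom(x_0)\notin L^\om$.
\end{theorem}

Throughout this section we put
\[
  M:=x_0+L,\qquad \delta:=\dist(x_0,L)^2=\inf_{u\in M}\|u\|^2>0.
\]

\subsection{Completing the square}

\begin{lemma}\label{l:square}
Given $u_1,\dots,u_n\in M$ and $\eps>0$, there is a $z\in M$ with
$|z|^2\le|u_j|^2+\eps$ for $j=1,\dots,n$.
\end{lemma}

\begin{proof}
By induction on $n$ it suffices to find, for $u,v\in M$, a $z\in M$ with
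$|z|^2\le|u|^2$ and $|z|^2\le|v|^2+\eps$. Put
\[
  w:=v-u\in L,\qquad c:=-(\eps+|w|^2)^{-1}\inn{w,u}\in\sA,\qquad z:=u+wc\in M.
\]
Then $\inn{w,z}=\inn{w,u}+|w|^2c=-\eps c$. Therefore, for every $d\in\sA^+$, the
mixed terms cancel in the expansion
\[
  |z+wd|^2+\eps\,(c+d)^*(c+d)=|z|^2+|wd|^2+\eps\,c^*c+\eps\,d^*d\ \ge\ |z|^2 .
\]
The left hand side equals $|u|^2$ for $d=-c$, and $|v|^2+\eps$ for $d=1-c$.
\end{proof}

\subsection{Proof of Theorem \ref{t:sep}}
We have to find a pure state in the weak$^*$ compact convex set
\[
  F:=\{\om\in Q\mid \om(|u|^2)\ge\delta\text{ for all }u\in M\}.
\]

\emph{$F$ is not empty.} Given $u_1,\dots,u_n\in M$ and $\eps>0$, take $z$ from
Lemma \ref{l:square}. By (Q2) there is an $\om\in Q$ with
$\om(|z|^2)=\|z\|^2\ge\delta$, and (Q3) gives $\om(|u_j|^2)\ge\delta-\eps$ for all
$j$. So the compact sets $\{\om\in Q\mid\om(|u|^2)\ge\delta-\eps\}$, $u\in M$,
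$\eps>0$, have the finite intersection property. Their intersection is $F$.

\emph{$F$ is a face of $Q$.} Let $\om_1,\om_2\in Q$ with
$\frac12(\om_1+\om_2)\in F$. Given $u\in M$ and $\eps>0$, choose $v\in M$ with
$\|v\|^2\le\delta+\eps$ and apply Lemma \ref{l:square} to $u,v$. By (Q3) the
resulting $z\in M$ satisfies
\[
  2\delta\le\om_1(|z|^2)+\om_2(|z|^2)
         \le\om_1(|u|^2)+\om_2(|v|^2)+2\eps
         \le\om_1(|u|^2)+\delta+3\eps .
\]
Hence $\om_1\in F$, and by symmetry $\om_2\in F$.

By the Krein--Milman Theorem $F$ has an extreme point $\om$. As $F$ is a face,
$\om$ is extreme in $Q$, and $\om\ne0$ because $\delta>0$. By (Q1) it is a pure
state. \hfill\qed

\subsection{Comparison with earlier separation theorems}
The next two remarks are not needed for the Local--Global Principle.

\begin{remark}
The theorem on one-sided ideals, which is the input of Pierrot's argument, is now
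a corollary. Let $L$ be a closed right ideal of $E=\sA$, let $x_0\notin L$, and
let $(\pi,H_\pi,\xi)$ be the GNS representation of the pure state in Theorem
\ref{t:sep}. There is a unit vector $\eta$ orthogonal to $\pi(L)\xi$, hence to
$\pi(L)H_\pi$, but not to $\pi(x_0)\xi$. Since $\pi$ is irreducible, the state
$\varphi=\inn{\eta,\pi(\cdot)\eta}$ is pure. It satisfies $\varphi(yy^*)=0$ for all
$y\in L$, whereas $\varphi(x_0x_0^*)>0$.
\end{remark}

\begin{remark}
In \cite[Theorem 3.1]{KaLe} a point $x_0$ is separated from a nonempty closed
convex set $C\not\ni x_0$ by a state which need not be pure. This variant is an
instance of Fan's minimax theorem \cite{Fan}: if $X$ is compact and convex, $Y$ is
convex, and $f:X\times Y\to\mathbb R$ is continuous and concave in the first
variable and convex in the second, then $\max_X\inf_Yf=\inf_Y\max_Xf$. For
$f(\om,y)=\om(|x_0-y|^2)$ on $Q\times C$ the right hand side is
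$\dist(x_0,C)^2>0$, and it remains to normalize a maximizing $\om$.
\end{remark}

\section{The Local--Global Principle}\label{s:LGP}

We can now prove both parts of \cite[Theorem 4.2]{KaLe}, together with their
extension to pure states.

\begin{theorem}[Local--Global Principle]\label{t:locglob}
Let $E$ be a Hilbert $C^*$--module over a $C^*$--algebra $\sA$.

\textup{1.} If $T$ is a closed semiregular operator in $E$, then each of the
following conditions implies the others:
\begin{enumerate}
\item $T$ is regular.
\item $(T^*)^\pi=(T^\pi)^*$ for all representations $\pi$ of $\sA$.
\item $(T^*)^\om=(T^\om)^*$ for all states $\om$ on $\sA$.
\item $(T^*)^\om=(T^\om)^*$ for all pure states $\om$ on $\sA$.
\end{enumerate}

\textup{2.} If $T$ is a closed, densely defined, symmetric operator in $E$, then
each of the following conditions implies the others:
\begin{enumerate}
\item $T$ is regular and $T=T^*$.
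\item $T^\pi$ is selfadjoint for all representations $\pi$ of $\sA$.
\item $T^\om$ is selfadjoint for all states $\om$ on $\sA$.
\item $T^\om$ is selfadjoint for all pure states $\om$ on $\sA$.
\end{enumerate}
\end{theorem}

\begin{remark}
The GNS representation of a pure state is irreducible. Thus the restriction of
(2) to irreducible representations lies between (2) and (4), and is equivalent to
them.
\end{remark}

\begin{proof}
Put $S:=T^*$ in part 1 and $S:=T$ in part 2. Then $(T,S)$ is a dual pair, and
$L:=L(T,S)$ is a closed submodule of $E\oplus E$. By Lemma \ref{l:graph},
condition (1) says in both parts that $L=E\oplus E$. The other conditions ask that
$S^\pi=(T^\pi)^*$ for certain representations $\pi$. By \eqref{eq:locL} and the
Hilbert space case of Lemma \ref{l:graph},
\[
  S^\pi=(T^\pi)^*\quad\Longleftrightarrow\quad L^\pi=(E\oplus E)^\pi .
\]
This gives $(1)\Rightarrow(2)$, and $(2)\Rightarrow(3)\Rightarrow(4)$ hold by
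specialization.

If (1) fails, then $L$ is a proper closed submodule of $E\oplus E$. Theorem
\ref{t:sep} provides a pure state $\om$ with $L^\om\ne(E\oplus E)^\om$, so (4)
fails as well.
\end{proof}

\begin{thebibliography}{KaLe17}

\bibitem[AnDu69]{AnDu}
W.~N. Anderson, Jr. and R.~J. Duffin, \emph{Series and parallel addition of
matrices}, J. Math. Anal. Appl. \textbf{26} (1969), 576--594.

\bibitem[BaJu83]{BaJu}
S.~Baaj and P.~Julg, \emph{Th\'eorie bivariante de Kasparov et op\'erateurs non
born\'es dans les $C^*$--modules hilbertiens}, C. R. Acad. Sci. Paris S\'er. I
Math. \textbf{296} (1983), 875--878.

\bibitem[Dix77]{Dix}
J.~Dixmier, \emph{$C^*$--algebras}, North-Holland, Amsterdam, 1977.

\bibitem[Fan53]{Fan}
K.~Fan, \emph{Minimax theorems}, Proc. Nat. Acad. Sci. U.S.A. \textbf{39} (1953),
42--47.

\bibitem[KaLe12]{KaLe}
J.~Kaad and M.~Lesch, \emph{A local global principle for regular operators in
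Hilbert $C^*$--modules}, J. Funct. Anal. \textbf{262} (2012), 4540--4569.
arXiv:1107.2372.

\bibitem[KaLe17]{KaLe2}
J.~Kaad and M.~Lesch, \emph{Corrigendum to ``A local global principle for regular
operators in Hilbert $C^*$--modules''}, J. Funct. Anal. \textbf{272} (2017),
4403--4406.

\bibitem[Lan95]{Lan}
E.~C. Lance, \emph{Hilbert $C^*$--modules. A toolkit for operator algebraists},
London Math. Soc. Lecture Note Series 210, Cambridge University Press, 1995.

\bibitem[MeRe21]{MeRe}
B.~Mesland and A.~Rennie, \emph{The Friedrichs angle and alternating projections
in Hilbert $C^*$--modules}, arXiv:2112.03822.

\bibitem[Mur90]{Mur}
G.~J. Murphy, \emph{$C^*$--algebras and operator theory}, Academic Press, Boston,
1990.

\bibitem[Pie06]{Pie}
F.~Pierrot, \emph{Op\'erateurs r\'eguliers dans les $C^*$--modules et structure
des $C^*$--alg\`ebres de groupes de Lie semisimples complexes simplement
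connexes}, J. Lie Theory \textbf{16} (2006), 651--689.

\bibitem[Wor91]{Wor}
S.~L. Woronowicz, \emph{Unbounded elements affiliated with $C^*$--algebras and
non-compact quantum groups}, Comm. Math. Phys. \textbf{136} (1991), 399--432.

\end{thebibliography}

\end{document}
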